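\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,fullpage,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{remarks}[lemma]{Remarks}
\numberwithin{equation}{section}

\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\kbar}{\overline{k}}
\newcommand{\ksep}{k^{\mathrm{sep}}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\inv}{inv}
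\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\divv}{div}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Ver}{Ver}

\title{Forms of a single surface require arbitrarily many Brauer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct one smooth projective surface over $\Q$ with the following property. For every number field $k$ and every finite abelian group $A$, some $k$-form of the surface has a Brauer--Manin obstruction to the Hasse principle, and every subgroup of its Brauer group that gives an obstruction contains a copy of $A$. We do the same for global function fields of each characteristic.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a smooth projective geometrically integral variety over a global field $k$. Following Manin~\cite{Man}, one attaches to each subgroup $B\subset\Br X$ the set $X(\A_k)^B$ of adelic points orthogonal to $B$. This set contains $X(k)$, and we say that $B$ \textsf{obstructs} if it is empty. By compactness, every obstructing subgroup contains a finite one. To prove in this way that $X$ has no rational point, one would like to know in advance how large a subgroup to look for.

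Berg, Pagano, Poonen, Stoll, Triantafillou, Viray and Vogt \cite[Theorem~1.1]{BPP} showed that there is no absolute bound. For each $N$ and each global field of characteristic not~$2$, they constructed a conic bundle over $\PP^1$ whose Brauer group obstructs, although no subgroup with $N$ generators does. Liang and Liu~\cite{LL} then realized every nonzero finite abelian group of exponent dividing $n$ as the smallest obstructing subgroup, modulo constants, on a normic bundle of dimension~$n$ over a number field containing the $n$th roots of unity. Related examples of odd prime order are given in~\cite{BRS}.

In all of these constructions the geometry of $X$ grows with the group. They leave open the possibility that the number of classes needed is bounded in terms of $X_{\kbar}$, as it is for many types of varieties. We show that this fails, already for a geometrically ruled surface. By a \textsf{$k$-form} of a variety $X_0$ defined over a subfield of $k$, we mean a $k$-variety that becomes isomorphic to $X_0$ over $\ksep$.

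\begin{theorem}\label{thm:main}
Let $k_0$ be $\Q$, or $\F_p(t)$ for a prime $p$. There is a smooth projective geometrically integral surface $X_0$ over $k_0$ with the following property. For every finite separable extension $k$ of $k_0$ and every finite abelian group $A$, there is a $k$-form $X$ of $X_0$ such that
\begin{enumerate}[label=\textup{(\roman*)}]
\item $X(\A_k)\neq\emptyset$ and $X(\A_k)^{\Br}=\emptyset$;
\item every subgroup $B\subset\Br X$ with $X(\A_k)^B=\emptyset$ contains a subgroup isomorphic to $A$, and so does the image of $B$ modulo constant classes.
\end{enumerate}
\end{theorem}

\begin{remarks}\hfill
\begin{enumerate}[label=(\alph*)]
\item Every global field is a finite separable extension of one of the fields $k_0$. The case $A=(\Z/2\Z)^{N+1}$ therefore gives \cite[Theorem~1.1]{BPP} over all global fields, including those of characteristic~$2$, with a geometric isomorphism class that depends only on the characteristic. In general no roots of unity are required in $k$, and the characteristic may divide $\#A$.
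\item The surface $X_0$ is a conic bundle over an elliptic curve. It has $16$ singular geometric fibers, or $36$ in characteristic~$2$. For other work on the arithmetic of such conic bundles, see \cite{CTPS,BN}.
\item In characteristic $0$, no variety with torsion-free geometric Picard group can play the role of $X_0$. This excludes all rationally connected varieties, such as those in \cite{BPP,LL,BRS}. Indeed, a finite group of Brauer classes modulo constants is an extension of a subgroup of $\Br X_{\kbar}$ by a subgroup of $\HH^1(k,\Pic X_{\kbar})$. If $\Pic X_{\kbar}\simeq\Z^\rho$, then this cohomology group is a subquotient of $\Z^\rho$, while $\Br X_{\kbar}$ is an extension of a finite group by $(\Q/\Z)^{b_2-\rho}$. So the number of generators is bounded in terms of $X_{\kbar}$.
\item Unlike the theorem of~\cite{LL}, Theorem~\ref{thm:main} does not say that a group isomorphic to $A$ itself obstructs. We also do not know whether curves can require arbitrarily many Brauer classes, even if the genus is allowed to grow.
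\end{enumerate}
\end{remarks}

\subsection{Outline}
We fix an elliptic curve $E$ and a finite set $\Theta\subset E(\kbar)$ in Section~\ref{sec:base}. By twisting a conic bundle over $E$ that degenerates along $\Theta$, one can force its local points to reduce into $\Theta$ at a finite set of places of one's choice. Section~\ref{sec:kummer} uses Kummer theory to find places at which $\Theta$ and the Selmer group of $E$ reduce in a prescribed way. Section~\ref{sec:norms} supplies the quadratic extension used for twisting, and Section~\ref{sec:conic} computes the local evaluation maps.

Section~\ref{sec:proof} contains the construction. We arrange the chosen places in a long chain, in such a way that the local conditions cannot all be met by a point of $E(\A_k)^{\Br}$. They can, however, be met by altering a rational point of $E$ at two positions in the chain, and there are many ways to choose the two positions. If $B$ does not contain $A$, the pigeonhole principle gives a choice for which $B$ does not detect the alteration. Here, as in \cite[Lemma~3.4]{CTP} and \cite[\S3]{BPP}, we work with the image of the adelic points in the dual of $B$.

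\section{Notation}

Throughout, $k$ is a finite separable extension of $k_0$, and $p\ge0$ is its characteristic. For a field $k'$, put $G_{k'}=\Aut(\overline{k'}/k')$, and write $\HH^i(k',-)$ for its continuous cohomology. For a $k$-variety $X$, let $\overline{\Br}\,X$ be the cokernel of $\Br k\to\Br X$. The local invariant at a place $v$ is denoted by $\inv_v$.

Each finite place $v$ that we choose comes with an embedding $\kbar\to\overline{k_v}$. Its residue field is $\F_v$. If an elliptic curve $E$ has good reduction at $v$, we write $x\mapsto\bar x$ for reduction and
\[
E(k_v)=E^0(k_v)\supset E^1(k_v)\supset E^2(k_v)\supset\cdots
\]
for the usual filtration. Put $d_v(x)=\sup\{d: x\in E^d(k_v)\}$. Then $d_v(x-y)$ is the intersection number of the sections $x$ and $y$ of the smooth model. A profinite abelian group, such as $E(k_v)$ or $E(\F_v)$, is the product of its pro-$\ell$ subgroups. The \textsf{$\ell$-part} of an element is its component in this product.

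\section{The base curve}\label{sec:base}

Fix an elliptic curve $E$ over $k_0$ of rank at least $5$, such that $E$ has no complex multiplication if $p=0$, and $j(E)$ is not a $p$th power in $k_0$ if $p>0$. Over $\Q$ one can take $y^2+y=x^3-79x+342$, which has rank $5$ \cite{BM} and nonintegral $j$-invariant. Over $\F_p(t)$ one can take $y^2+xy=x^3-t^d$ with $d=p^a+1$ and $a$ large. This curve has rank at least $(p^a-1)/2a$ by \cite{Ulm}, and its $j$-invariant $1/(t^d(1-432t^d))$ has a pole of order prime to $p$.

Let $r=2$ if $p\ne2$, and let $r=3$ if $p=2$. Choose linearly independent points $Q_1,\dots,Q_4$ of $E(k_0)$ that are divisible in $E(k_0)$ by $2r$, and also by $p$ if $p>0$. Write $\sum Q_i=2Q$ with $Q\in E(k_0)$, and choose $f_0\in k_0(E)$ with
\[
\divv f_0=(Q_1)+\dots+(Q_4)-2(Q)-2(0).
\]
None of these choices depends on $k$.

Now choose $P_0\in E(k)$ whose class modulo torsion is primitive and lies outside the $\Q$-span of the $Q_i$. Put $P_i=P_0+Q_i$ for $i=1,\dots,4$. These four points are linearly independent, and
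\begin{equation}\label{eq:primitive}
P_i\notin rE(k)+E(k)_{\mathrm{tors}},\qquad\text{and}\qquad P_i\notin pE(k)\ \text{ if }p>0.
\end{equation}
Define
\[
f(x)=f_0(rx-P_0),\qquad \Theta_i=[r]^{-1}(P_i),\qquad \Theta=\Theta_1\cup\dots\cup\Theta_4,\qquad U=E\smallsetminus\Theta.
\]
Then $\Theta$ is \'etale over $k$ and has no $k$-point, and $\divv f=\Theta-2\Delta$ for a divisor $\Delta$. We identify $\Theta$ with its set of $4r^2$ geometric points. Let $L/k$ be its splitting field, and fix a point $\theta_i\in\Theta_i$ for each $i$.

\section{Reductions with prescribed primary parts}\label{sec:kummer}

\subsection{Selmer modules}
We write $E[n]$ for $E(\kbar)[n]$, even when $p\mid n$. For a prime $\ell$, let $T_\ell=\varprojlim E[\ell^d]$ and $V_\ell=T_\ell\otimes\Q$, so that $E[\ell^\infty]=V_\ell/T_\ell$. The rank of $T_\ell$ is $2$ if $\ell\ne p$, and $1$ if $\ell=p$. For a field $k'\supset k$, let $\delta\colon E(k')\to\HH^1(k',T_\ell)$ be the Kummer map. We use three known facts, valid for every prime $\ell$.
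\begin{enumerate}[label=(K\arabic*)]
\item\label{K1} If $k'/k$ is finite, then the group of points of $E$ over the perfect closure of $k'$ is finitely generated. This is the Mordell--Weil theorem if $p=0$, and a theorem of Ghioca~\cite{Ghi} on nonisotrivial elliptic curves if $p>0$. Hence $\delta$ embeds $E(k')\otimes\Z_\ell$ in $\HH^1(k',T_\ell)$.
\item\label{K2} The image of $G_k$ in $\Aut T_\ell$ is open. For $\ell\ne p$, this follows from Serre~\cite{Ser} and Igusa~\cite{Igu}. For $\ell=p$, the image is infinite by~\ref{K1}, and an infinite closed subgroup of $\Z_p^\times$ is open.
\item\label{K3} There is a finitely generated $\Z_\ell$-submodule $S_\ell\subset\HH^1(k,T_\ell)$ such that for every $(x_v)\in E(\A_k)^{\Br}$, some $\xi\in S_\ell$ localizes to $\delta(x_v)$ at all finite places $v$. One takes the image of the finitely generated module $\varprojlim\Sel_{\ell^d}(E)$ and applies the Cassels--Tate dual exact sequence. The form of that sequence proved in~\cite[Main Theorem]{GT} allows $\ell=p$ and does not assume that the Tate--Shafarevich group is finite.
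\end{enumerate}

By~\ref{K1}, the classes $\delta(\theta_1),\dots,\delta(\theta_4)\in\HH^1(L,T_\ell)$ are linearly independent over $\Z_\ell$. We denote them simply by $\theta_1,\dots,\theta_4$. Adjoin to them as many elements of $\res_{L/k}S_\ell$ as possible while preserving independence, and let $M_\ell\subset\HH^1(L,T_\ell)$ be the free $\Z_\ell$-module with the resulting basis. Fix a positive multiple $e_\ell$ of $r$ such that
\[
Y_\ell:=e_\ell\res_{L/k}S_\ell\subset M_\ell.
\]

\begin{lemma}\label{lem:ends}
There are finite sets $\Phi_1,\Phi_3$ of $\Z_r$-linear maps $M_r\to E[r^\infty]$ such that
\begin{enumerate}[label=\textup{(\alph*)}]
\item the maps in $\Phi_1$ kill $\theta_1$, and the maps in $\Phi_3$ kill $\theta_3$;
\item if $y\in Y_r$ and $I$ is $\{1,2\}$ or $\{3,4\}$, then some $\lambda\in\Phi_1\cup\Phi_3$ satisfies $\lambda(y)\ne e_r\lambda(\theta_i)$ for both $i\in I$.
\end{enumerate}
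\end{lemma}

\begin{proof}
We first show that $e_r\theta_i\notin Y_r$. Otherwise, by corestriction, $r\xi-\delta(P_i)$ is a torsion element of $\HH^1(k,T_r)$ for some $\xi\in S_r$. The torsion subgroup of $\HH^1(k,T_r)$ is $\delta(E(k)[r^\infty])$. Passing to $\HH^1(k,E[r])$, we get $P_i\in rE(k)+E(k)_{\mathrm{tors}}$, contrary to~\eqref{eq:primitive}.

Fix $y$ and $I$. Suppose that $y-e_r\theta_i\in\Z_r\theta_1$ and $y-e_r\theta_j\in\Z_r\theta_3$ for some $i,j\in I$. Then $e_r(\theta_i-\theta_j)\in\Z_r\theta_1+\Z_r\theta_3$, which forces $i=j$. But then $y=e_r\theta_i$, which we have excluded. So there is an $h\in\{1,3\}$ such that the two elements $y-e_r\theta_i$, $i\in I$, are both nonzero in the free module $M_r/\Z_r\theta_h$. A group is not the union of two proper subgroups, so some $\lambda\in\Hom_{\Z_r}(M_r/\Z_r\theta_h,E[r^\infty])$ kills neither of them. The same $\lambda$ works in a neighborhood of $y$. Since $Y_r$ is compact, finitely many maps suffice.
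\end{proof}

\subsection{Places of a given type}
Let $\lambda\colon M_\ell\to E[\ell^\infty]$ be $\Z_\ell$-linear. Let $v$ be a place of good reduction that splits completely in $L$. We say that $v$ has \textsf{type $\lambda$ at $\ell$} if reduction identifies $E[\ell^\infty]$ with $E(\overline{\F}_v)[\ell^\infty]$ and the following holds:
\begin{quote}
whenever $\xi\in M_\ell$ localizes at $v$ to $\delta(x)$ with $x\in E(k_v)$, the $\ell$-part of $\bar x$ is $\lambda(\xi)$.
\end{quote}
In particular, the $\ell$-part of $\bar\theta_i$ is then $\lambda(\theta_i)$.

For points over number fields, results like the next one are due to Pink~\cite{Pin} and Perucca~\cite{Per}, among others, and rest on the Kummer theory of Bashmakov and Ribet~\cite{Rib}. We need Selmer classes and the case $\ell=p$ as well, so we include the argument.

\begin{proposition}\label{prop:types}
Let $\Lambda$ be a finite set of primes, let $\nu\ge1$, and for each $\ell\in\Lambda$ let $\lambda_\ell\colon M_\ell\to E[\ell^\infty]$ be $\Z_\ell$-linear. There are infinitely many places $v$, with suitable embeddings $\kbar\to\overline{k_v}$, such that $v$ has type $\lambda_\ell$ at every $\ell\in\Lambda$ and $E[\nu]$ reduces into $E(\F_v)$.
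\end{proposition}

\begin{proof}
Choose a finite Galois extension $L'/k$ containing $L$ such that $G_{L'}$ acts trivially on $E[\nu]$ and on $E[\ell]$ for all $\ell\in\Lambda$. For $\ell\in\Lambda$, choose cocycles $\kappa_1,\dots,\kappa_s$ representing the basis of $M_\ell$. Together with the action on $T_\ell$, they define a homomorphism
\[
\rho_\ell\colon G_{L'}\longrightarrow T_\ell^s\rtimes\Aut T_\ell
\]
whose image is a pro-$\ell$ group.

We claim that this image is open. Its projection $\Gamma\subset\Aut T_\ell$ is open by~\ref{K2}. Its intersection $W$ with $T_\ell^s$ is a $\Gamma$-stable $\Z_\ell$-submodule. As $\Gamma$ spans $\End V_\ell$, we have $W\otimes\Q=V_\ell\otimes W_0$ for a subspace $W_0\subset\Q_\ell^s$. If $W_0$ is a proper subspace, then a nontrivial $\Z_\ell$-linear combination $\kappa$ of the $\kappa_i$ vanishes on $\ker(G_{L'}\to\Gamma)$, so it is inflated from $\Gamma$. The group $\Gamma$ contains a scalar $z\ne1$, and $z-1$ kills $\HH^1(\Gamma,T_\ell)$. Hence the class of $\kappa$ is torsion over $L'$, and therefore over $L$. This contradicts the independence of the $\kappa_i$ and proves the claim.

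Lift $\lambda_\ell(\kappa_i)$ to $w_i\in V_\ell$. For large $d$, the element
\[
g_\ell=\bigl((\ell^dw_1,\dots,\ell^dw_s),\,1+\ell^d\bigr)
\]
is close to the identity, so it lies in the image of $\rho_\ell$. The images are pro-$\ell$ groups for distinct primes $\ell$, so a single element of $G_{L'}$ maps to $g_\ell$ for all $\ell\in\Lambda$. By the Chebotarev density theorem, infinitely many places $v$ split completely in $L'$ and have a Frobenius element $\varphi$ with $\rho_\ell(\varphi)\equiv g_\ell\pmod{\ell^{2d}}$ for all $\ell\in\Lambda$. Discard the places of bad reduction, the places above $\Lambda$ if $p=0$, and the finitely many supersingular places if $p>0$. Reduction is then bijective on $\ell$-primary torsion for each $\ell\in\Lambda$.

Since $\varphi$ acts on $E[\ell^{2d}]$ as $1+\ell^d$, we have $E(\F_v)[\ell^\infty]=E[\ell^d]$. Suppose that $\xi\in M_\ell$ localizes to $\delta(x)$. Evaluate both classes on $\varphi$ in $T_\ell/\ell^d=E[\ell^d]$; this is well defined because $\varphi$ acts trivially there. We obtain
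\[
\lambda_\ell(\xi)=(\varphi-1)x'\qquad\text{for any $x'\in E(\overline{\F}_v)$ with }\ell^dx'=\bar x.
\]
We may take $x'$ to be the sum of a point of $E(\F_v)$ of order prime to $\ell$ and a point $x''\in E[\ell^{2d}]$. Then $(\varphi-1)x'=\ell^dx''$, which is the $\ell$-part of $\bar x$.
\end{proof}

\subsection{Transversality in positive characteristic}
The following lemma is a version of the differential method used in $p$-descent; compare~\cite{Vol}.

\begin{lemma}\label{lem:transversal}
Suppose that $p>0$ and $P\in E(k)\smallsetminus pE(k)$. Then $P\notin pE(k_v)+E^2(k_v)$ for all but finitely many $v$.
\end{lemma}

\begin{proof}
If $E(\ksep)$ had a point of order $p$, then the dual of the corresponding quotient map would be a purely inseparable isogeny of degree $p$ onto $E$. Then $j(E)$ would be a $p$th power in $\ksep$, and hence in $k_0$. So $E(\ksep)[p]=0$. It follows that $P\notin pE(\ksep)$, since a separable $p$-division point would be unique, hence rational.

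Factor $[p]$ as $E\xrightarrow{\Fr}E'\xrightarrow{\Ver}E$, where $E'=E^{(p)}$ and $\Ver$ is \'etale. Raising the coefficients of a Weierstrass equation for $E$ to the $p$th power gives a model of $E'$ over $k^p$. Let $\omega$ be its invariant differential. For any field $k'\supset k$, the map $Z\mapsto Z^*\omega$ is a homomorphism from $E'(k')$ to $\Omega_{k'/k^p}=\Omega_{k'/\F_p}$. Its kernel consists of the points whose coordinates are $p$th powers, so it equals $\Fr(E(k'))$. Thus, for each of the finitely many $Z\in\Ver^{-1}(P)$, the differential $Z^*\omega$ of the global field $k(Z)$ is nonzero, and it has finitely many zeros.

Let $v$ be a place at which the Weierstrass equation has good ordinary reduction. Then $\Ver$ is an isomorphism of formal groups over $\OO_v$. If $P\in pE(k_v)+E^2(k_v)$, we can therefore write $P=\Ver(Z)$ with $Z=\Fr(x)+y$, where $x\in E(k_v)$ and $y\in (E')^2(k_v)$. Now $Z^*\omega=y^*\omega$ is a unit multiple of $dz$, where $z\in k_v$ is the formal parameter of $y$. As $v(z)\ge2$, the differential $Z^*\omega$ has a zero above $v$. This can happen for only finitely many $v$.
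\end{proof}

\section{Quadratic extensions with prescribed local norms}\label{sec:norms}

We need a variant of the classical theorem on the existence of elements with prescribed Hilbert symbols \cite[Chapter~III, Theorem~4]{Cours}.

\begin{lemma}\label{lem:norms}
Let $\Sigma$ be a nonempty finite set of finite places of $k$. Let $b_1,\dots,b_s\in k^\times$ be such that $\sum_{v\in\Sigma}v(b_i)$ is even for each $i$. Then there is a separable quadratic extension $K/k$ in which every $v\in\Sigma$ is inert, and for which every $b_i$ is a local norm at all places outside $\Sigma$.
\end{lemma}

\begin{proof}
Let $D\subset k^\times/k^{\times2}$ be generated by the $b_i$, and let $D_v$ be its image in $k_v^\times/k_v^{\times2}$. The compact group
\[
J=\prod_{v\in\Sigma}k_v^\times/k_v^{\times2}\times\prod_{v\notin\Sigma}D_v
\]
maps continuously to the locally compact Hausdorff group $C_k/C_k^2$, where $C_k$ is the id\`ele class group. Define a character of $J$ by $\chi((z_v))=(-1)^{\sum_{v\in\Sigma}v(z_v)}$.

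An element of the kernel of $J\to C_k/C_k^2$ comes from some $b\in k^\times$ whose class lies in $D_v$ for all $v\notin\Sigma$. We claim that the class of $b$ lies in $D$. If $p\ne2$, then $b$ is a square at almost all places that split completely in $k(\sqrt D)$, so the claim follows from the Chebotarev density theorem and Kummer theory. If $p=2$, it follows from $k^\times\cap k_v^{\times2}=k^{\times2}$.

By hypothesis, $\chi$ is therefore trivial on the kernel. It descends to the compact image of $J$ and extends to a continuous character of $C_k/C_k^2$. Take for $K$ the corresponding class field.
\end{proof}

\section{Generalities on conic bundles over $E$}\label{sec:conic}

\subsection{The surface $X_0$ and its forms}
Let $K$ be a quadratic \'etale $k$-algebra and let $\varpi\in k^\times$. View $f$ as a section of $\OO_E(2\Delta)$ with zero divisor $\Theta$. The equation
\[
\Nm_{K/k}(z)=\varpi f\,w^2
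\]
defines a conic bundle $\pi\colon X_{K,\varpi f}\to E$ inside $\PP(\OO_E\oplus\OO_E\oplus\OO_E(\Delta))$, with smooth fibers over $U$. The bilinear form attached to $\Nm_{K/k}$ is nondegenerate in every characteristic, and $\Theta$ is \'etale. So $X_{K,\varpi f}$ is a smooth projective geometrically integral surface.

Let $X_0$ be the surface over $k_0$ defined in the same way by
\[
z_1z_2=f_0(rx)\,w^2.
\]
Over $\ksep$, we can split $K$, absorb $\varpi$ into $z_1$, and translate $E$ by an $r$-division point of $P_0$. This shows that \emph{every $X_{K,\varpi f}$ is a $k$-form of $X_0$}.

For a point $x$ of $U$, the value $f(x)$ is computed in a local trivialization of $\OO_E(\Delta)$, so it is nonzero and well defined up to squares. The fiber over $x\in U(k_v)$ has a $k_v$-point if and only if $\varpi f(x)$ is a norm from $K\otimes k_v$.

\subsection{Brauer classes}
Let $X=X_{K,\varpi f}$, with $K$ a field, and let $\alpha\in\Br X$. Over $U$ we have $R^1\pi_*\G_m=\Z$ and $R^2\pi_*\G_m=0$. Since $\HH^1(U,\Z)=0$, the Leray spectral sequence gives a class $\beta\in\Br U$ with $\pi^*\beta=\alpha$ on $\pi^{-1}(U)$.

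The locus $w=0$ gives an $E$-morphism $\sigma\colon E_K\to X$. Thus $\beta_K$ extends to the class $\sigma^*\alpha\in\Br E_K$, and $2\beta$ extends to
\[
\gamma_\alpha:=\Cor_{K/k}\sigma^*\alpha\in\Br E.
\]
For $s\in E(k_v)$, put $\psi_v(s)(\alpha)=\inv_v\gamma_\alpha(s)-\inv_v\gamma_\alpha(0)$. This is additive in $\alpha$ and vanishes on constant classes. It is also additive in $s$, because evaluation of $\gamma_\alpha$ kills principal divisors. So we have a continuous homomorphism
\[
\psi_v\colon E(k_v)\longrightarrow\Hom(\overline{\Br}\,X,\Q/\Z).
\]

Since $\beta_K$ is unramified, $\beta$ is split by an unramified extension of the completion of $k(E)$ at any closed point. Its Witt residues \cite[\S1.4]{CTS} are therefore defined, also when $p=2$. For $\theta\in\Theta$, the residue at the closed point below $\theta$ is an element of $\HH^1(k(\theta),\Q/\Z)$ that dies over $Kk(\theta)$. Put $\varepsilon_\theta=0$ if this residue is zero, and $\varepsilon_\theta=1$ otherwise.

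\subsection{Local evaluation}

\begin{proposition}\label{prop:local}
All but finitely many of the places $v$ that split completely in $L$ have the following properties, for every $K$ in which $v$ is inert and every $\varpi$ with $v(\varpi)=1$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{loc:a} For $x\in U(k_v)$, we have $v(f(x))\equiv\sum_{\theta\in\Theta}d_v(x-\theta)\pmod2$. The fiber of $X$ over $x$ has a $k_v$-point if and only if this sum is odd. In particular, every point of $\pi(X(k_v))$ has the same reduction as some point of $\Theta$.
\item\label{loc:b} Let $\alpha$, $\beta$ and $\varepsilon_\theta$ be as above. If $s\in E(k_v)$ and $x,x+2s\in U(k_v)$, then
\[
\inv_v\beta(x+2s)-\inv_v\beta(x)=\psi_v(s)(\alpha)+\frac12\sum_{\theta\in\Theta}\varepsilon_\theta\bigl(d_v(x+2s-\theta)-d_v(x-\theta)\bigr).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Assume that $E$ has good reduction at $v$. For $g\in k_v(E)^\times$ and $x\in E(k_v)$ outside the support of $\divv g$, we have
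\begin{equation}\label{eq:intersection}
v(g(x))=m_g+(x\cdot\divv g).
\end{equation}
Here $m_g$ is the order of $g$ along the special fiber of the smooth model, and the last term is the intersection number of the Zariski closures in that model.

\textbf{(a)} For almost all $v$ we have $m_f=0$. The congruence then follows from~\eqref{eq:intersection} and the local constancy of both sides on $U(k_v)$. The norms from the unramified extension $K_v/k_v$ are the elements of even valuation, which gives the remaining assertions.

\textbf{(b)} Let $G=\Gal(K_v/k_v)$. The origin of $E$ gives a decomposition $\Br E_{k_v}=\Br k_v\oplus\HH^1(k_v,E)$, and similarly over $K_v$. Restriction $\Br k_v\to\Br K_v$ is surjective. So is $\HH^1(k_v,E)\to\HH^1(K_v,E)^G$, because its cokernel embeds in
\[
\HH^2(G,E(K_v))=E(k_v)/\Nm E(K_v),
\]
which vanishes by Lang's theorem and Hensel's lemma. Hence some $\beta_0\in\Br E_{k_v}$ agrees with $\beta$ over $K_v$. In $\Br k_v(E)$, the difference $\beta-\beta_0$ is then a cyclic algebra $(K_v/k_v,g)$ with $g\in k_v(E)^\times$. In particular, $\gamma_\alpha=2\beta_0$ over $k_v$.

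The residue of $(K_v/k_v,g)$ at a closed point is nonzero exactly when $g$ has odd order there and the point does not split over $K_v$. This residue is also that of $\beta$. It is thus zero on $U$. At $\theta\in\Theta\subset E(k_v)$ it is nonzero exactly when $\varepsilon_\theta=1$, since $v$ is inert in $K$. It follows that $\divv g-\sum_\theta\varepsilon_\theta(\theta)$ is the norm of a divisor on $E_{K_v}$. Such a norm has even intersection number with every $k_v$-point outside its support. By~\eqref{eq:intersection} and local constancy,
\[
\inv_v\beta(x)=\inv_v\beta_0(x)+\frac{m_g}2+\frac12\sum_{\theta\in\Theta}\varepsilon_\theta\,d_v(x-\theta)\qquad\text{for all }x\in U(k_v).
\]
Finally, $\inv_v\beta_0(x+2s)-\inv_v\beta_0(x)=2\bigl(\inv_v\beta_0(s)-\inv_v\beta_0(0)\bigr)=\psi_v(s)(\alpha)$.
\end{proof}

\section{Conic bundles requiring a prescribed group}\label{sec:proof}

\begin{theorem}\label{thm:construction}
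Let $N\ge1$. Let $n$ be a positive integer divisible by $r$, and also by $p$ if $p>0$. There are a separable quadratic extension $K/k$ and an element $\varpi\in k^\times$ such that $X=X_{K,\varpi f}$ has the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{con:i} The subgroup $\pi^*\Br E$ obstructs.
\item\label{con:ii} If $B\subset\Br X$ is a finite subgroup whose image in $\overline{\Br}\,X$ contains no copy of $(\Z/n\Z)^N$, then $X(\A_k)^B\ne\emptyset$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $n$ and $N$ as above such that $A$ embeds in $(\Z/n\Z)^N$. The surface $X$ of Theorem~\ref{thm:construction} is a $k$-form of $X_0$. It has $X(\A_k)^{\Br}=\emptyset$ by~\ref{con:i}, and $X(\A_k)\neq\emptyset$ by~\ref{con:ii} with $B=0$. Any obstructing subgroup contains a finite obstructing subgroup $B$, whose image in $\overline{\Br}\,X$ contains a copy of $A$ by~\ref{con:ii}. So does $B$, since every quotient of a finite abelian group is isomorphic to a subgroup of it.
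\end{proof}

\subsection{A chain of places}\label{sec:chain}
For each prime $\ell\mid n$, choose $u_\ell\in E[\ell^\infty]$ of order so large that $\tau_\ell:=2nu_\ell$ satisfies $2e_\ell\tau_\ell\ne0$. Let $\nu\ge1$ kill all the $u_\ell$. Choose $m$ and a partition of $\{1,\dots,m\}$ into intervals $J_\ell$, one for each prime $\ell\mid n$, each of length $2(\nu^N+1)$. Choose distinct primes $q_0,\dots,q_m$ not dividing $n$. For each $q=q_j$, choose $\tau_q\in E[q^\infty]$ with $e_q\tau_q\ne0$. Let $\Lambda$ be the set of prime divisors of $nq_0\cdots q_m$.

The construction is governed by the following table.
\[
\begin{array}{c|rrrr}
i&1&2&3&4\\\hline
a_i&0&0&1&1\\
b_i&0&1&1&1\\
c_i&0&1&0&-1
\end{array}
\]
For $\ell\in\Lambda$, let $\lambda_\ell^a\colon M_\ell\to E[\ell^\infty]$ send each $\theta_i$ to $a_i\tau_\ell$ and the other basis elements to $0$. Define $\lambda^b_\ell$ and $\lambda^c_\ell$ in the same way. For $0\le j\le m$, put
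\[
\mu_j=\lambda^a_{q_j}\ \text{ if $j$ is even},\qquad \mu_j=\lambda^b_{q_j}\ \text{ if $j$ is odd}.
\]
Using Proposition~\ref{prop:types}, choose a set $\Sigma$ of distinct places consisting of
\begin{itemize}
\item for each $\ell\mid n$ and each $j\in J_\ell$, two places $v_j,v_j'$, said to be \textsf{at position $j$}, of type $\mu_{j-1}$ at $q_{j-1}$, type $\mu_j$ at $q_j$, and type $\lambda^c_\ell$ at $\ell$;
\item for each $\lambda\in\Phi_1$, a \textsf{left place}, of type $\lambda$ at $r$ and type $\mu_0$ at $q_0$;
\item for each $\lambda\in\Phi_3$, a \textsf{right place}, of type $\lambda$ at $r$ and type $\mu_m$ at $q_m$.
\end{itemize}
Each $v\in\Sigma$ is to have type $0$ at all other primes of $\Lambda$, and $E[\nu]$ is to reduce into $E(\F_v)$. By avoiding finitely many places, we also arrange the following for all $v\in\Sigma$.
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} Proposition~\ref{prop:local} applies to $v$. If $p=0$, then $v$ is unramified over $\Q$. If $p>0$, then $P_i\notin pE(k_v)+E^2(k_v)$ for $i=1,\dots,4$.
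\item\label{P2} The points of $\Theta$ have distinct reductions. For $i\in\{2,4\}$ and $\ell\mid n$, the reduction of $\theta_i-c_i\tau_\ell$ is not among them.
\end{enumerate}
For~\ref{P1} we use~\eqref{eq:primitive} and Lemma~\ref{lem:transversal}. For~\ref{P2}, note that $\theta_i-c_i\tau_\ell\notin\Theta$, because the $P_i$ are independent and $r\tau_\ell$ is a nonzero torsion point.

We impose one more condition. For $v\in\Sigma$, let $\Lambda_v$ consist of the primes outside $\Lambda$ that divide the order of some $\bar\theta_i\in E(\F_v)$, together with the residue characteristic of $v$ if $p=0$.
\begin{enumerate}[label=(P\arabic*),start=3]
\item\label{P3} The sets $\Lambda_v$ are disjoint from each other and from $\Lambda$.
\end{enumerate}
To achieve this, choose the places one at a time. Require each new place to have type $0$ at every prime in the earlier sets $\Lambda_v$. If $p=0$, require also that its residue characteristic lie neither in $\Lambda$ nor in those sets.

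Finally, fix $\varpi\in k^\times$ with $v(\varpi)=1$ for all $v\in\Sigma$.

\begin{proposition}\label{prop:empty}
There is no $(x_v)\in E(\A_k)^{\Br}$ such that, for every $v\in\Sigma$, the point $x_v$ has the same reduction as some point of $\Theta$.
\end{proposition}

\begin{proof}
Suppose that $(x_v)$ is such a point, with $x_v$ congruent to a point of $\Theta_{i(v)}$ for $v\in\Sigma$. By~\ref{K3}, for each prime $\ell$ there is a $y_\ell\in Y_\ell$ that localizes to $\delta(e_\ell x_v)$ at every $v\in\Sigma$. Since $r\mid e_\ell$, we have $e_\ell\bar x_v=e_\ell\bar\theta_{i(v)}$. Hence
\begin{equation}\label{eq:link}
\lambda(y_\ell)=e_\ell\lambda(\theta_{i(v)})\qquad\text{whenever $v\in\Sigma$ has type $\lambda$ at $\ell$}.
\end{equation}

Apply this first at the primes $q_j$. It shows that $\mu_j(y_{q_j})=\sigma_je_{q_j}\tau_{q_j}$ for a unique $\sigma_j\in\{0,1\}$, and that for $1\le j\le m$ and $i=i(v_j)$,
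\[
(\sigma_{j-1},\sigma_j)=\begin{cases}(a_i,b_i)&\text{if $j$ is odd},\\(b_i,a_i)&\text{if $j$ is even}.\end{cases}
\]

Next let $\ell\mid n$, and write $J_\ell=\{h+1,\dots,h'\}$. Both $h$ and $h'$ are even. The three points $0$ and $\pm e_\ell\tau_\ell$ are distinct, so~\eqref{eq:link} shows that $c_{i(v_j)}$ is the same for all $j\in J_\ell$. If this common value is $1$, then $i(v_j)=2$ throughout $J_\ell$, and $\sigma_h=a_2=\sigma_{h'}$. Otherwise $i(v_j)\ne2$ throughout $J_\ell$. Since $a_i=b_i$ for $i\ne2$, we again get $\sigma_h=\sigma_{h'}$. Going through all the intervals, we find that $\sigma_0=\sigma_m$.

Let $I=\{i:a_i=\sigma_0\}$, which is $\{1,2\}$ or $\{3,4\}$. By~\eqref{eq:link} at $q_0$ and at $q_m$, we have $i(v)\in I$ for every left place and every right place $v$. By~\eqref{eq:link} at $r$, each $\lambda\in\Phi_1\cup\Phi_3$ therefore satisfies $\lambda(y_r)=e_r\lambda(\theta_i)$ for some $i\in I$. This contradicts Lemma~\ref{lem:ends}.
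\end{proof}

\subsection{Rational points that fail at only two positions}\label{sec:near}
For $v\in\Sigma$, put $H_v=0$ if $p=0$, and $H_v=E^2(k_v)$ if $p>0$. If $v$ is at a position in $J_\ell$, lift $\bar u_\ell\in E(\F_v)$ to a point $u_v$ in the pro-$\ell$ subgroup of $E(k_v)$, and put $s_v=nu_v$. Then
\begin{equation}\label{eq:sv}
s_v\in nE(k_v),\qquad 2\bar s_v=\bar\tau_\ell,\qquad \nu s_v\in H_v.
\end{equation}
For the last assertion, note that $\nu u_v$ lies in the pro-$\ell$ subgroup of $E^1(k_v)$. This subgroup is zero unless $\ell=p$, and in that case $pE^1(k_v)\subset E^2(k_v)$. For left and right places, put $s_v=0$.

Call $(j,j')$ an \textsf{admissible pair} if $j<j'$ are odd and lie in the same interval $J_\ell$. Given such a pair, define for $v\in\Sigma$
\[
i(v)=\begin{cases}
1&\text{if $v$ is a left place or is at a position less than $j$},\\
2&\text{if $v$ is at position $j$},\\
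4&\text{if $v$ is at position $j'$},\\
3&\text{otherwise}.
\end{cases}
\]
Thus $c_{i(v)}$ is $1$ at position $j$, is $-1$ at position $j'$, and is $0$ elsewhere.

\begin{proposition}\label{prop:near}
For each admissible pair there is a point $R\in E(k)$ such that
\[
d_v\bigl(R+2(c_{i(v)}s_v+\eta)-\theta_{i(v)}\bigr)
\]
is finite and odd for all $v\in\Sigma$ and all $\eta\in H_v$.
\end{proposition}

\begin{proof}
The group $\bigoplus_{i=1}^4\widehat\Z P_i$ maps continuously to each $E(k_v)$. Define an element $\widehat R$ of it by prescribing its $\ell$-part, for every prime $\ell$, to be
\[
\begin{cases}
r^{-1}P_3&\text{if $\ell=q_h$ with $h\ge j$},\\
r^{-1}P_{i(v)}&\text{if $\ell\in\Lambda_v$ with $v\in\Sigma$},\\
0&\text{otherwise}.
\end{cases}
\]
This is well defined by~\ref{P3}. For $v\in\Sigma$, put $z_v=\widehat R+2c_{i(v)}s_v-\theta_{i(v)}\in E(k_v)$. We check that the $\ell$-part of $\bar z_v$ vanishes for every prime $\ell$.

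\emph{Case 1: $\ell\mid n$.} The $\ell$-part of $\widehat R$ is $0$. If $v$ is at a position in $J_\ell$, then $2c_{i(v)}\bar s_v$ and $\bar\theta_{i(v)}$ both have $\ell$-part $c_{i(v)}\tau_\ell$. Otherwise both have $\ell$-part $0$. For $\ell=r$ and a left or right place, this uses Lemma~\ref{lem:ends}(a).

In the remaining cases, $s_v$ has $\ell$-part $0$.

\emph{Case 2: $\ell=q_h$.} The type of $v$ at $q_h$ is $0$ or $\mu_h$, and only the second possibility needs attention. If $h<j$, then either $i(v)=1$, or $i(v)=2$ and $h=j-1$ is even. In both cases $\mu_h(\theta_{i(v)})=0$, as required. If $h\ge j$, then either $i(v)\in\{3,4\}$, or $i(v)=2$ and $h=j$ is odd. In both cases $\mu_h(\theta_{i(v)})=\tau_{q_h}=\mu_h(\theta_3)$, as required.

\emph{Case 3: $\ell\in\Lambda_v$.} Here the $\ell$-part of $z_v$ itself is $0$, because $r\theta_{i(v)}=P_{i(v)}$.

\emph{Case 4: $\ell\notin\Lambda\cup\Lambda_v$.} All the points $\bar\theta_i$ and $\bar P_i$ have $\ell$-part $0$.

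Thus $z_v\in E^1(k_v)$ for all $v\in\Sigma$.

Suppose that $p=0$. Let $v\in\Sigma$ have residue characteristic $\ell$. Then $E^1(k_v)$ is a pro-$\ell$ group and $\ell\in\Lambda_v$, so $z_v=0$ by Case~3. Add $\ell^dP_1$ to the $\ell$-part of $\widehat R$. By~\ref{P3}, this does not affect the other places of $\Sigma$. It changes $z_v$ to $\ell^d$ times the $\ell$-part of $P_1$ in $E(k_v)$, which has infinite order. Since $v$ is unramified over $\Q$, for large $d$ the integer $d_v(z_v)$ increases by exactly $1$ when $d$ does. So we can make it odd. Do this for each $v\in\Sigma$, and then choose $R\in\bigoplus\Z P_i$ sufficiently close to $\widehat R$.

Suppose that $p>0$. Choose $R\in\bigoplus\Z P_i$ congruent to $\widehat R$ modulo $p\prod_{v\in\Sigma}\#E(\F_v)$. The $p$-part of $\widehat R$ is $0$, so $R\in pE(k)$. The point $R+2(c_{i(v)}s_v+\eta)-\theta_{i(v)}$ lies in $E^1(k_v)$. If it lay in $E^2(k_v)$, then by~\eqref{eq:sv} the point $\theta_{i(v)}$, and hence $P_{i(v)}$, would lie in $pE(k_v)+E^2(k_v)$. This is excluded by~\ref{P1}. So the value of $d_v$ is $1$.
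\end{proof}

\subsection{Proof of Theorem~\ref{thm:construction}}
For each of the finitely many admissible pairs, fix a point $R$ as in Proposition~\ref{prop:near}. It lies in $U(k)$, since $\Theta$ has no $k$-point. By Proposition~\ref{prop:near}, \eqref{eq:sv} and~\ref{P2}, for $v\in\Sigma$ and $\theta\in\Theta$ we have
\begin{equation}\label{eq:parity}
d_v(R-\theta)\ \text{ is }\ \begin{cases}\text{odd}&\text{if $c_{i(v)}=0$ and $\theta=\theta_{i(v)}$},\\0&\text{otherwise}.\end{cases}
\end{equation}
By the congruence in Proposition~\ref{prop:local}\ref{loc:a}, the valuation of $\varpi f(R)$ is odd at exactly four places of $\Sigma$, namely those at positions $j$ and $j'$. Lemma~\ref{lem:norms} now gives a quadratic extension $K/k$ in which all places of $\Sigma$ are inert, and for which every one of the elements $\varpi f(R)$ is a local norm outside $\Sigma$. Let $X=X_{K,\varpi f}$. Then the fiber of $X$ over each $R$ has points at all places outside $\Sigma$.

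Part~\ref{con:i} follows from Propositions~\ref{prop:local}\ref{loc:a} and~\ref{prop:empty}.

For part~\ref{con:ii}, let $\overline B$ be the image of $B$ in $\overline{\Br}\,X$, and let $D=\Hom(\overline B,\Q/\Z)$. We regard each $\psi_v$ as a map to $D$, and put
\[
D'=D\Big/\sum_{v\in\Sigma}\psi_v(H_v).
\]
Since $D\simeq\overline B$ contains no copy of $(\Z/n\Z)^N$, there is a prime power $\ell^a>1$ exactly dividing $n$ such that $D$ contains no copy of $(\Z/\ell^a\Z)^N$. The $\ell$-primary part of $nD$ is then generated by fewer than $N$ elements, and so is that of $nD'$. For odd $j\in J_\ell$, consider
\[
g_j=\psi_{v_j}(s_{v_j})+\psi_{v'_j}(s_{v'_j})\in D'.
\]
By the choice of the $s_v$ and~\eqref{eq:sv}, $g_j$ lies in the $\ell$-primary part of $nD'$ and is killed by $\nu$. At most $\nu^N$ elements have these properties, while $J_\ell$ contains $\nu^N+1$ odd integers. Hence $g_j=g_{j'}$ for some admissible pair $(j,j')$. Let $i(v)$ and $R$ be attached to this pair. The equality $g_j=g_{j'}$ means that there are $\eta_v\in H_v$ with
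\begin{equation}\label{eq:zerosum}
\sum_{v\in\Sigma}\psi_v(c_{i(v)}s_v+\eta_v)=0\quad\text{in }D.
\end{equation}

Put $x_v=R+2(c_{i(v)}s_v+\eta_v)$ for $v\in\Sigma$, and $x_v=R$ for $v\notin\Sigma$. For $v\in\Sigma$, Proposition~\ref{prop:near} and~\ref{P2} show that $d_v(x_v-\theta)$ is odd for $\theta=\theta_{i(v)}$ and zero for all other $\theta\in\Theta$. So $x_v\in U(k_v)$, and the fiber over $x_v$ has a $k_v$-point by Proposition~\ref{prop:local}\ref{loc:a}. The same holds for $v\notin\Sigma$ by the choice of $K$. Choose an adelic point $\mathbf x\in X(\A_k)$ above $(x_v)$.

Let $\alpha\in B$, with $\beta\in\Br U$ and $\varepsilon_\theta$ as in Section~\ref{sec:conic}. Global reciprocity gives $\sum_v\inv_v\beta(R)=0$. Hence the Brauer--Manin pairing of $\mathbf x$ with $\alpha$ is
\[
\sum_v\inv_v\beta(x_v)=\sum_{v\in\Sigma}\bigl(\inv_v\beta(x_v)-\inv_v\beta(R)\bigr).
\]
We evaluate each term by Proposition~\ref{prop:local}\ref{loc:b}. By~\eqref{eq:parity}, the difference $d_v(x_v-\theta)-d_v(R-\theta)$ is odd exactly when $v$ is at position $j$ and $\theta=\theta_2$, or $v$ is at position $j'$ and $\theta=\theta_4$. There are two places at each position, so the pairing equals
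\[
\sum_{v\in\Sigma}\psi_v(c_{i(v)}s_v+\eta_v)(\alpha)+\frac12\bigl(2\varepsilon_{\theta_2}+2\varepsilon_{\theta_4}\bigr).
\]
This is zero in $\Q/\Z$ by~\eqref{eq:zerosum}. Therefore $\mathbf x\in X(\A_k)^B$.\qed

\end{document}
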